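\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Fc{\mathcal{F}}
\def\Hc{\mathcal{H}}
\def\Kc{\mathcal{K}}
\def\Lc{\mathcal{L}}
\def\Oc{\mathcal{O}}
\def\eps{\varepsilon}
\def\1{\mathbf{1}}
\def\Xb{\bar X}
\def\Err{\mathrm{Err}}
\def\A#1{\textbf{(#1)}}
\def\up#1{\lceil #1\rceil}

\title{Optimal Strong Approximation of Exit Times\\ and of BSDEs in a Domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well the exit time $\tau$ of a diffusion, and a backward SDE with terminal time $\tau$, can be approximated pathwise from finitely many values of the driving Brownian motion. The coefficients are Lipschitz, the noise may be degenerate and non-commutative, and the boundary is piecewise smooth and non-characteristic. We recompute the Euler scheme on finer grids along the paths whose exit time is in doubt. With $N$ Brownian values on average, this gives an $L^1$ error $O(N^{-1}\log^2N)$ for $\tau$ and a strong error $O(N^{-1/2}\log N)$ for the BSDE, which doubles the known orders. Both bounds are optimal among all adaptive methods, logarithms included. With a deterministic budget, no method improves on $N^{-1/2}$ and $N^{-1/4}$. For smooth coefficients and commutative noise, the optimal rate for $\tau$ is $N^{-2}$.
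\end{abstract}

\section{Introduction}

Fix a horizon $T>0$ and a $d$-dimensional Brownian motion $(W_t)_{t\ge0}$ with augmented filtration $(\Fc_t)$. We consider the decoupled forward-backward system
\begin{align}
X_t&=X_0+\int_0^tb(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s,\label{sde}\\
Y_t&=g(\tau,X_\tau)+\int_t^T\1_{s<\tau}f(X_s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dW_s,\label{bsde}
\end{align}
in which $X_0$ belongs to an open set $\Oc\subset\R^d$ and $\tau:=\inf\{t\ge0:X_t\notin\Oc\}\wedge T$. The pair $(Y,Z)$ gives the values of $(u,Du\,\sigma)$ along $X$, where $u$ solves a semilinear Cauchy--Dirichlet problem in $[0,T)\times\Oc$.

When $\Oc=\R^d$, the Euler-type scheme of \cite{BT,Zh} with $N$ steps has a strong error of order $N^{-1/2}$. Bouchard and Menozzi \cite{BM} extended it to piecewise smooth domains with non-characteristic boundary and obtained the bound $N^{-1/4+\eps}$ on $[0,T]$. They traced the loss of half the order to the discrete exit time $\bar\tau$, and observed that the order $1/2$ would be recovered if $\tau$ could be simulated exactly. Bouchard, Geiss and Gobet \cite{BGG} then proved that $\E|\tau-\bar\tau|=O(N^{-1/2})$. By the expansion of \cite{GM}, this is the true order of the Euler scheme.

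Faster strong rates for $\tau$ are due to Hoel and Ragunathan \cite{HR}. They reduce the step near the boundary, and reach the orders $1-\eps$ and $\frac32-\eps$ with It\^o--Taylor schemes of orders $1$ and $\frac32$. Such schemes need smooth coefficients, together with commutativity conditions or iterated integrals. In general, $X_T$ itself cannot be approximated faster than $N^{-1/2}$ from $N$ values of $W$, see \cite{CC}. One could therefore expect the orders $1/2$ for $\tau$ and $1/4$ for $(Y,Z)$ to be final. Boundary shifts \cite{GM}, path splitting \cite{GB} and exact sampling \cite{HZ} do not settle this point, since they concern expectations or laws.

The purpose of this paper is to find the optimal rates. Let $\nu$ be the number of values of $W$ that a method uses. The answer depends on how $\nu$ is constrained:
\[
\begin{array}{l|cc}
 &\quad\nu\le N\quad&\quad\E[\nu]\le N\quad\\ \hline
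L^1\text{ error on }\tau& N^{-1/2}&N^{-1}\log^2N\\
\text{strong }L^2\text{ error on }(Y,Z)&N^{-1/4}&N^{-1/2}\log N
\end{array}
\]
Each entry is attained by an explicit scheme, for Lipschitz coefficients and without ellipticity in the domain. Each entry is also a lower bound for all adaptive methods, already for one smooth equation in a cube. The second column is the relevant one when many paths are simulated. It shows that the boundary costs the BSDE exactly one logarithm. It also shows that $\tau$ can be easier to approximate than $X_T$.

Here is the heuristic behind the second column. With step $\eps^2$, the error on $\tau$ is typically of order $\eps^2$. Its mean is of order $\eps$ only because of rare paths which come within $\eps$ of the boundary and then move away. An excursion of duration $s$ of this kind has probability about $\eps/\sqrt s$, and it can be seen on the computed path. We recompute these paths, \emph{from time $0$}, on a finer grid. Suppose that excursions of duration $s$ are resolved up to the accuracy $\eps=h/\sqrt s$. They then contribute $s\cdot\eps/\sqrt s=h$ to the error and $\eps^{-2}\cdot\eps/\sqrt s=1/h$ to the cost. There are $\log(1/h)$ dyadic values of $s$, so the product of error and cost is $\log^2(1/h)$.

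Refining only the ambiguous samples is a known device for estimating the probability that a random variable exceeds a threshold, see \cite{BDM,EHM,HST}. An exit time involves a continuum of such decisions, and we need a test which weighs them by their duration. Its analysis rests on joint tail bounds for the length of an excursion and the size of the Euler error. These start from conditional estimates in terms of the distance to the boundary, as in \cite{BGG}. Methods with a random number of evaluations are studied in \cite{MG}, where they improve the constant for $X_T$ but not the order. Our lower bounds use the conditional variance argument of \cite{CC} and compare two paths that the method cannot distinguish, as in \cite{MY}. For the BSDE, we rely on the regularity theorem of \cite{BM}.

Two features of the result should be kept in mind. As in \cite{BM}, the conditional expectations of the backward induction are taken as exact. We use the same induction, on the coarsest grid only. Moreover, our approximation of $\tau$ depends on the whole path and is not a stopping time.

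Section \ref{sec:not} gives the assumptions and the schemes, and Section \ref{sec:main} the results. The upper bounds are proved in Section \ref{sec:exit} for the exit time and in Section \ref{sec:bsde} for the BSDE. Section \ref{sec:low} contains the lower bounds. Commutative noise is treated in Section \ref{sec:com}.

\section{Notations and assumptions}\label{sec:not}

We write $|\cdot|$ for Euclidean norms and $x^{(i)}$ for the coordinates of $x$. The positive constants $C$ and $c$ may change from line to line and depend only on the data of \eqref{sde}--\eqref{bsde}; $C_p$ may also depend on $p$. We set $\Kc:=\{1,2,4,8,\dots\}$. Given $n\ge2$, we put $h:=T/n$, $t_i:=ih$ and $\pi:=\{t_0,\dots,t_n\}$. We also write $\Delta W_i:=W_{t_{i+1}}-W_{t_i}$ and $\E_i:=\E[\,\cdot\,|\Fc_{t_i}]$.

\subsection{Assumptions on the coefficients and on the domain}

For the exit time, we only need the following two conditions, with some $L\ge1$.

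\medskip\noindent
\A{HL}: $b$ and $\sigma$ are bounded by $L$ and $L$-Lipschitz.

\medskip\noindent
\A{C}: $\Oc=\{\psi>0\}$ with $\psi=\min_{j\le m}\psi_j$, where $\psi_j\in C^2(\R^d)$, $|D\psi_j|\le1$, $|D^2\psi_j|\le L$, and
\[
|D\psi_j(x)\sigma(x)|\ge L^{-1}\quad\text{whenever}\quad-L^{-1}\le\psi(x)\le\psi_j(x)\le L^{-1}.
\]

This is the non-characteristic condition, written face by face as in Section 5 of \cite{BM}. Note that $\psi$ is $1$-Lipschitz. For the BSDE, we add the hypotheses of \cite{BM}, for a bounded domain.

\medskip\noindent
\A{HB}: $f$ is $L$-Lipschitz, and $g\in C^{1,2}([0,T]\times\R^d)$ has bounded derivatives $\partial_tg$, $Dg$, $D^2g$. The set $\Oc$ is bounded, connected, and a finite intersection of $C^2$ domains with compact boundaries. It satisfies uniform exterior sphere and interior cone conditions. The matrix $\sigma\sigma^*$ is uniformly elliptic near the corners, and uniformly non-degenerate in the normal direction on the rest of $\partial\Oc$.

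\medskip
When $\Oc$ is bounded, the boundedness of $b$ and $\sigma$ is no restriction, since they can be modified outside a large ball. We shall use the following result.

\begin{Theorem}[\cite{BM}, Theorem 3.2]\label{thm:BM}
Under \A{HL} and \A{HB}, we have $Y_t=u(t\wedge\tau,X_{t\wedge\tau})$, where $u=g$ on the parabolic boundary and
\begin{equation}\label{ureg}
|u(t,x)-u(t',x')|\le C\big(|t-t'|^{1/2}+|x-x'|\big)\quad\text{on }[0,T]\times\bar\Oc .
\end{equation}
Moreover, with $Z^\pi_i:=h^{-1}\E_i\int_{t_i}^{t_{i+1}}Z_s\,ds$,
\begin{equation}\label{zreg}
\sum_{i<n}\E\int_{t_i}^{t_{i+1}}|Z_s-Z_i^\pi|^2ds\le Ch .
\end{equation}
\end{Theorem}

\subsection{Approximation of the exit time}

A \emph{method} evaluates $W$ at times of $[0,T]$ which it chooses one after the other. Each time, and the decision to stop, is a measurable function of the values already observed and of an independent random seed. After an a.s.\ finite number $\nu$ of evaluations, the method returns a measurable function of the same data. The loss of an approximation $\vartheta\in[0,T]$ of $\tau$ is
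\[
\Lc(\vartheta):=|\tau-\vartheta|+\sup_{t\le T}|X_{t\wedge\tau}-X_{t\wedge\vartheta}|^2 .
\]

Let $\eps>0$ be such that $T/\eps^2$ is an integer, and let $\phi(s)$ be the largest multiple of $\eps^2$ not exceeding $s$. The Euler scheme with step $\eps^2$ is
\[
X^\eps_t=X_0+\int_0^tb(X^\eps_{\phi(s)})\,ds+\int_0^t\sigma(X^\eps_{\phi(s)})\,dW_s .
\]
For $a\in\R$ and $k\in\Kc$, define
\begin{equation}\label{passage}
\tau^\eps(a):=\inf\{t\in\eps^2\N:\psi(X^\eps_t)\le a\}\wedge T,\qquad
\Delta^\eps_k:=\tau^\eps(-k\eps)-\tau^\eps(k\eps).
\end{equation}
Thus $\Delta_k^\eps$ measures how much the computed exit time changes when the boundary is moved by $\pm k\eps$. For $\eps^2=h$, we write $\Xb:=X^\eps$ and $\bar\tau:=\tau^\eps(0)$.

\medskip\noindent
\textbf{The refined scheme.} For $\ell=0,1,\dots$, set $\eps_\ell^2:=2^{-\ell}h$ and $s_\ell:=2^\ell h$. Compute $X^{\eps_\ell}$ on its grid, always from the same path of $W$, and test whether
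\begin{equation}\label{test}
\Delta_k^{\eps_\ell}\le k^4s_\ell\quad\text{for all }k\in\Kc .
\end{equation}
Stop at the first level $\Lambda$ at which \eqref{test} holds, and return $\hat\tau_n:=\tau^{\eps_\Lambda}(0)$.

\medskip
Only the $k$ with $k^4s_\ell<T$ have to be checked. In particular $\Lambda\le1+\log_2n$. The grids are nested, so $\nu=n2^\Lambda$, and the number of arithmetic operations is $O(\nu)$. In a simulation, the new values of $W$ are midpoints of Brownian bridges.

\subsection{Approximation of the BSDE}

For $Lh<1$, put $\xi_i(x):=x+hb(x)+\sigma(x)\Delta W_i$ and $\bar u_n:=g(T,\cdot)$. For $i=n-1,\dots,0$, define
\begin{equation}\label{back}
\begin{aligned}
\bar z_i(x)&:=h^{-1}\E[\bar u_{i+1}(\xi_i(x))\Delta W_i],\\
\bar u_i(x)&:=\begin{cases}\E[\bar u_{i+1}(\xi_i(x))]+hf(x,\bar u_i(x),\bar z_i(x)),&x\in\Oc,\\ g(t_i,x),&x\notin\Oc.\end{cases}
\end{aligned}
\end{equation}
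Given a random time $\vartheta$ with values in $\pi$, we read these functions along $\Xb$ until $\vartheta$:
\[
(\hat Y_i,\hat Z_i):=\begin{cases}(\bar u_i,\bar z_i)(\Xb_{t_i}),&t_i<\vartheta,\\ (g(\vartheta,\Xb_\vartheta),0),&t_i\ge\vartheta.\end{cases}
\]
The strong error on $[0,T]$ is
\[
\Err(\vartheta)^2:=\max_{i<n}\E\Big[\sup_{t\in[t_i,t_{i+1}]}|Y_t-\hat Y_i|^2\Big]+\sum_{i<n}\E\int_{t_i}^{t_{i+1}}|Z_t-\hat Z_i|^2dt .
\]
For $\vartheta=\bar\tau$, these are the scheme and the error $\Err(h)_T$ of \cite{BM}.

\section{Main results}\label{sec:main}

We begin with the exit time. The proof is given in Section \ref{sec:exit}.

\begin{Theorem}\label{thm:exit}
Assume \A{HL} and \A{C}. For all $n\ge2$, the refined scheme satisfies
\[
\E[\nu]\le Cn\log n\qquad\text{and}\qquad\E[\Lc(\hat\tau_n)]\le C\,\frac{\log n}{n}.
\]
Hence, for large $N$, choosing $n$ of order $N/\log N$ gives $\E[\nu]\le N$ and $\E[\Lc(\hat\tau_n)]\le CN^{-1}\log^2N$.
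\end{Theorem}

The next estimate, proved in Section \ref{sec:bsde}, transfers any approximation of $\tau$ to the BSDE. It does not require $\vartheta$ to be a stopping time.

\begin{Proposition}\label{prop:bsde}
Assume \A{HL}, \A{C} and \A{HB}. For $n$ large enough and every random time $\vartheta$ with values in $\pi$,
\[
\Err(\vartheta)^2\le C\big(h+\E[\Lc(\vartheta)]\big).
\]
\end{Proposition}

Let $\vartheta_n$ be the smallest point of $\pi$ such that $\vartheta_n\ge\hat\tau_n$. Since $b$ and $\sigma$ are bounded, the exponential martingale inequality gives $\E\sup_{|t-s|\le h}|X_t-X_s|^2\le Ch\log n$. Therefore $\E[\Lc(\vartheta_n)]\le2\E[\Lc(\hat\tau_n)]+Ch\log n$, and the two results above yield the following.

\begin{Theorem}\label{thm:bsde}
Assume \A{HL}, \A{C} and \A{HB}. For large $N$, and $n$ chosen as in Theorem \ref{thm:exit}, the approximation $(\hat Y,\hat Z)$ associated with $\vartheta_n$ uses at most $N$ values of $W$ on average, and
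\[
\Err(\vartheta_n)\le C\,\frac{\log N}{\sqrt N}.
\]
\end{Theorem}

These bounds cannot be improved under our assumptions. Take $d=3$, $T=3$, $X_0=0$, $\Oc=(-2,2)^3$, $b=0$, $f=0$, $g(t,x)=x^{(1)}$ and
\begin{equation}\label{example}
\sigma(x)=\begin{pmatrix}1&0\\0&R(x^{(1)})\end{pmatrix},\qquad
R(y):=\begin{pmatrix}\cos y&\sin y\\-\sin y&\cos y\end{pmatrix}.
\end{equation}
Then \A{HL}, \A{C} and \A{HB} hold, and $X$ is itself a standard Brownian motion.

\begin{Theorem}\label{thm:low}
For this equation there is $c>0$ such that, for all $N\ge2$, every method with output $\hat\tau$ satisfies
\[
\E|\tau-\hat\tau|\ge c\,\frac{\log^2N}{N}\quad\text{if }\E[\nu]\le N,
\qquad
\E|\tau-\hat\tau|\ge\frac{c}{\sqrt N}\quad\text{if }\nu\le N\text{ a.s.}
\]
The same bounds hold for $\E\int_0^T|Z_t-\hat Z_t|^2dt$, for every method whose output is a measurable process $\hat Z$.
\end{Theorem}

\begin{Remark}
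The plain Euler scheme satisfies $\E[\Lc(\bar\tau)]\le C\sqrt h$, see \cite{BGG} or Remark \ref{rem:drift}. Proposition \ref{prop:bsde} then gives $\Err(\bar\tau)\le Ch^{1/4}$. This completes the table of the introduction. In particular, the scheme of \cite{BM} has the optimal order among all methods with a deterministic budget.
\end{Remark}

The order is also doubled when a better scheme for $X$ is available. Let $\sigma^j$ denote the columns of $\sigma$.

\begin{Theorem}\label{thm:com}
Assume \A{HL} and \A{C}. Assume also that $b$ and $\sigma$ have bounded continuous derivatives up to order three, and that $(D\sigma^j)\sigma^k=(D\sigma^k)\sigma^j$ for all $j,k$. For all $N\ge2$, there is a method such that $\E[\nu]\le N$ and $\E[\Lc(\hat\tau)]\le CN^{-2}$. For one equation in this class, every method with $\E[\nu]\le N$ satisfies $\E|\tau-\hat\tau|\ge cN^{-2}$.
\end{Theorem}

\section{Error and cost of the refined scheme: Proof of Theorem \ref{thm:exit}}\label{sec:exit}

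The theorem follows from estimates on a single level. Fix $\eps$ and set $G:=|\tau-\tau^\eps(0)|$.

\begin{Proposition}\label{prop:level}
There is a $\Kc$-valued random variable $K$ such that $G\le\Delta^\eps_K+\eps^2$ and, for all $k\in\Kc$, $s>0$ and $p\ge1$,
\begin{align}
\P[\Delta_k^\eps>s]&\le Ck\,\eps/\sqrt s,\label{lev1}\\
\E\big[\Lc(\tau^\eps(0))\,\1_{K=k,\;G\le s}\big]&\le C_p\,k^{-p}\,\eps\sqrt s.\label{lev2}
\end{align}
\end{Proposition}

\begin{proof}[Proof of Theorem \ref{thm:exit}]
We have $\eps_\ell/\sqrt{s_\ell}=2^{-\ell}$ and $\eps_\ell\sqrt{s_\ell}=h$. By \eqref{lev1},
\[
\P[\Lambda>\ell]\le\sum_{k\in\Kc}\P[\Delta^{\eps_\ell}_k>k^4s_\ell]\le C\,2^{-\ell}\sum_{k\in\Kc}k^{-1}\le C\,2^{-\ell}.
\]
As $\Lambda\le1+\log_2n$, this gives $\E[\nu]=n\E[2^\Lambda]\le Cn\log n$.

Let $G_\ell$ and $K_\ell$ be the variables associated with $\eps_\ell$. On $\{\Lambda=\ell,K_\ell=k\}$, the test \eqref{test} yields $G_\ell\le k^4s_\ell+\eps_\ell^2\le2k^4s_\ell$. By \eqref{lev2} with $p=3$,
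\[
\E[\Lc(\hat\tau_n)\1_{\Lambda=\ell}]\le C\sum_{k\in\Kc}k^{-3}\eps_\ell\,k^2\sqrt{s_\ell}\le Ch .
\]
It remains to sum over $\ell$.
\end{proof}

We now turn to Proposition \ref{prop:level}. Set $\rho:=\psi(X)$ and $e:=X-X^\eps$. Let $\tau(a):=\inf\{t\ge0:\rho_t\le a\}\wedge T$, so that $\tau(0)=\tau$. We denote by $\up S$ the smallest multiple of $\eps^2$ such that $\up S\ge S$. The first lemma is the only place where the non-characteristic condition in \A{C} is used.

\begin{Lemma}\label{lem:hit}
Let $S\le T$ be a stopping time, $S(a):=\inf\{t\ge S:\rho_t\le a\}\wedge T$ and $r_0:=1/(2L)$. For all $s>0$,
\begin{equation}\label{hit}
\P[S(a)-S>s\,|\,\Fc_S]\le C(\rho_S-a)^+/\sqrt s\qquad\text{if }|a|\le r_0 .
\end{equation}
For every $a\in\R$, the same probability is at most $C(\rho_S^++|a|)/\sqrt s$, and $\E[S(a)-S|\Fc_S]\le C(\rho_S^++|a|)$.
\end{Lemma}

\begin{proof}
We may assume $s<T$. The second bound is trivial if $|a|>r_0$ and follows from \eqref{hit} otherwise. The third follows by integration in $s$.

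To prove \eqref{hit}, let $C_0$ bound the drifts of the processes $\psi_j(X)$. Put $r:=c\sqrt s$, with $c$ so small that $r\le r_0$ and $2rC_0\le1/(2L^2)$ for all $s<T$. It is enough to work on $\{0<\rho_S-a<r\}$. Let $j$ be the first index such that $\psi_j(X_S)=\rho_S$, and set
\[
V:=\psi_j(X)-a,\qquad S':=S(a)\wedge\inf\{t\ge S:V_t\ge r\}.
\]
On $[S,S']$ we have $a\le\psi(X)\le\psi_j(X)\le a+r$. Hence $V\in[0,r]$ and, by \A{C}, $d\langle V\rangle\ge L^{-2}dt$. The drift of the non-negative process $V(2r-V)$ is thus at most $2rC_0-L^{-2}\le-1/(2L^2)$. This gives
\[
r^2\,\P[V_{S'}=r|\Fc_S]+(2L^2)^{-1}\E[S'-S|\Fc_S]\le2rV_S .
\]
We conclude by Markov's inequality, since $\{S(a)-S>s\}\subset\{V_{S'}=r\}\cup\{S'-S>s\}$.
\end{proof}

The second lemma says that the Euler error is unlikely to change during a time interval of small mean length.

\begin{Lemma}\label{lem:gronwall}
Let $p\ge2$, and let $S\le S'\le T$ be stopping times with values in $\eps^2\N$. Then
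\[
\E\Big[\sup_{S\le t\le S'}|e_t-e_S|^p\,\Big|\,\Fc_S\Big]\le C_p\,(|e_S|+\eps)^p\,\E[S'-S|\Fc_S].
\]
In particular, $\E\sup_{t\le T}|e_t|^p\le C_p\eps^p$.
\end{Lemma}

\begin{proof}
Let $y(t)$ be the left-hand side with $S'$ replaced by $(t\vee S)\wedge S'$. By \A{HL} and the Burkholder--Davis--Gundy and H\"older inequalities,
\[
y(t)\le C_p\int_0^t\E\Big[\1_{S\le s<S'}\big(|e_s-e_S|^p+|e_S|^p+|X^\eps_s-X^\eps_{\phi(s)}|^p\big)\Big|\Fc_S\Big]ds .
\]
The event $\{S\le s<S'\}=\{S\le\phi(s)<S'\}$ belongs to $\Fc_{\phi(s)}$. We may therefore replace the last term by $C_p\eps^p$, and Gronwall's lemma applies.
\end{proof}

For $k\in\Kc$, set $D_k:=\up{\tau(-k\eps)}-\tau(k\eps)$ and
\[
A_k:=\Big\{\sup_{t\le\up{\tau(-k\eps)}}|e_t|\le\frac{k\eps}4\Big\}\cap\Big\{|X_{\up{\tau(a)}}-X_{\tau(a)}|\le\frac{k\eps}4\ \text{ for }a\in\{0,-k\eps\}\Big\}.
\]
Markov's inequality gives $\P[A_k^c]\le C_pk^{-p}$ for all $p$. The next lemma shows that this bound and the tail of $D_{2k}$ multiply. H\"older's inequality alone would lose a power of $\eps/\sqrt s$.

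\begin{Lemma}\label{lem:joint}
For all $k\in\Kc$, $s>0$ and $p\ge1$,
\[
\P[D_k>s]\le Ck\,\eps/\sqrt s\qquad\text{and}\qquad\P[A_k^c\cap\{D_{2k}>s\}]\le C_p\,k^{-p}\eps/\sqrt s .
\]
\end{Lemma}

\begin{proof}
Both bounds are clear unless $8\eps^2<s<T$, which we now assume. The first one follows from Lemma \ref{lem:hit} with $S=\tau(k\eps)$ and $a=-k\eps$.

For the second one, put $S':=\up{\tau(-2k\eps)}$. Consider $S=\up{\tau(a)}$ with $|a|\le2k\eps$. On $\{S<T\}$ we have $\rho_S\le2k\eps+|X_S-X_{\tau(a)}|$. Hence $U:=\1_{S<T}(\rho_S^++2k\eps)$ has $L^q$ norm at most $C_qk\eps$ for every $q$. Since $S'\le S(-2k\eps)+\eps^2$, Lemma \ref{lem:hit} and the Cauchy--Schwarz inequality give, for $B\in\Fc_S$,
\begin{equation}\label{after}
\P[B\cap\{S'-S>s/4\}]\le C\,\P[B]^{1/2}\,k\eps/\sqrt s,\qquad\E[S'-S|\Fc_S]\le CU+\eps^2 .
\end{equation}
Let $S_0:=\up{\tau(2k\eps)}$. The event $A_k^c$ is covered by the following ones.

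1. $B_1:=\{\sup_{t\le S_0}|e_t|>k\eps/8\}$. It belongs to $\Fc_{S_0}$ and has probability at most $C_pk^{-2p}$. As $D_{2k}>s$ implies $S'-S_0>s/4$, \eqref{after} gives $\P[B_1\cap\{D_{2k}>s\}]\le C_pk^{1-p}\eps/\sqrt s$.

2. $B_2:=\{\sup_{S_0\le t\le S'}|e_t-e_{S_0}|>k\eps/8\}$. By Lemma \ref{lem:gronwall} and \eqref{after} with $S=S_0$,
\[
\P[B_2]\le C_p(k\eps)^{-p}\,\E[(|e_{S_0}|+\eps)^p(U+\eps^2)]\le C_pk^{1-p}\eps\le C_pk^{1-p}\eps/\sqrt s .
\]

3. $B_3:=\{|X_{\up{\tau(a)}}-X_{\tau(a)}|>k\eps/4\}$, for $a\in\{0,-k\eps\}$. Here $\P[B_3|\Fc_{\tau(a)}]\le C_pk^{-2p}$. If $D_{2k}>s$, then $\tau(a)-\tau(2k\eps)>s/4$ or $S'-\up{\tau(a)}>s/4$. The first event belongs to $\Fc_{\tau(a)}$ and has probability at most $Ck\eps/\sqrt s$. To the second we apply \eqref{after}. This gives $\P[B_3\cap\{D_{2k}>s\}]\le C_pk^{1-p}\eps/\sqrt s$.

Since $p$ can be taken arbitrarily large, the lemma follows.
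\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:level}]
1. On $A_k$, we have $\psi(X^\eps_t)>3k\eps/4$ for $t<\tau(k\eps)$. We also have $\psi(X^\eps)\le-k\eps/2$ at time $\up{\tau(-k\eps)}$, unless this time is $T$. Therefore
\begin{equation}\label{sand1}
\tau(k\eps)\le\tau^\eps(a)\le\up{\tau(-k\eps)}\quad\text{for }|a|\le k\eps/2,\quad\text{on }A_k .
\end{equation}
Similarly, on $A_k$, $\psi(X^\eps_t)>-k\eps/4$ for $t<\tau$, and $\psi(X^\eps_{\up\tau})\le k\eps/2$ if $\tau<T$. Hence
\begin{equation}\label{sand2}
\tau^\eps(k\eps)-\eps^2\le\tau\le\tau^\eps(-k\eps)\quad\text{on }A_k .
\end{equation}

2. Almost surely, $A_j$ occurs for all large $j\in\Kc$. By \eqref{sand1}, $\Delta^\eps_k\le D_j$ for the first $j\ge2k$ such that $A_j$ occurs. Thus
\[
\P[\Delta_k^\eps>s]\le\P[D_{2k}>s]+\sum_{j\in\Kc,\,j\ge2k}\P[A_j^c\cap\{D_{2j}>s\}],
\]
and \eqref{lev1} follows from Lemma \ref{lem:joint}.

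3. Let $K$ be the first $k\in\Kc$ such that $A_k$ occurs. Then $G\le\Delta^\eps_K+\eps^2$ by \eqref{sand2}, and $G\le D_K$ by \eqref{sand1}. As $\{K=k\}\subset A_{k/2}^c$ for $k\ge2$, Lemma \ref{lem:joint} gives
\begin{equation}\label{tailG}
\P[K=k,\,G>s]\le C_pk^{-p}\eps/\sqrt s,\qquad\text{and so}\qquad\E[G\wedge s]\le C\eps\sqrt s .
\end{equation}
Let $\theta:=\tau\wedge\tau^\eps(0)$ and $M:=\sup\{|X_t-X_\theta|:\theta\le t\le\theta+(G\wedge s)\}$. Both ends of this interval are stopping times. By the Burkholder--Davis--Gundy inequality,
\[
\E[M^{2p}]\le C_p\E[(G\wedge s)^p]\le C_ps^{p-1}\eps\sqrt s .
\]
On $\{G\le s\}$ we have $\Lc(\tau^\eps(0))\le s+M^2\le2ks+(ks)^{1-p}M^{2p}$. Together with \eqref{tailG}, this yields
\[
\E\big[\Lc(\tau^\eps(0))\1_{K=k,\;s/2<G\le s}\big]\le C_pk^{1-p}\eps\sqrt s .
\]
The loss vanishes when $G=0$. Summing over $s,s/2,s/4,\dots$ and changing $p$, we get \eqref{lev2}.
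\end{proof}

\begin{Remark}\label{rem:drift}
Summing \eqref{lev2} over $k$, with $s=T$, gives $\E[\Lc(\tau^\eps(0))]\le C\eps$. The constants of this section depend only on $L$, $d$ and an upper bound for the horizon. The proofs are also unchanged under a measure for which $W-\int_0^\cdot\chi_sds$ is a Brownian motion, where $\chi$ is predictable and $|\chi|\le L$. Indeed, this only replaces $b$ by $b+\sigma\chi_s$, which is bounded and Lipschitz in $x$.
\end{Remark}

For later use, we also bound the number of visits near a level.

\begin{Lemma}\label{lem:occ}
For $\eta>0$, $\lambda\ge1$ and $|a|\le r_0$, let
\[
J(\eta,\lambda,a):=\#\{t\in\eta\N:\ t<\tau(a),\ \rho_t\le a+\lambda\sqrt\eta\}.
\]
Then $\P[J(\eta,\lambda,a)>Cj\lambda^2]\le2^{-j}$ for all $j\in\N$.
\end{Lemma}

\begin{proof}
By \eqref{hit}, there is an integer $q\le C\lambda^2$ such that $\P[\tau(a)-S>q\eta|\Fc_S]\le1/2$ whenever $S$ is one of the successive counted times. Given that there are more than $jq$ such times, the probability that there are more than $(j+1)q$ is thus at most $1/2$.
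\end{proof}

\section{From the exit time to the BSDE: Proof of Proposition \ref{prop:bsde}}\label{sec:bsde}

In this section $\eps^2=h$, and $h$ is small. By \eqref{ureg}, $Y$ is bounded and $\E[|Y_t-Y_s|^2|\Fc_s]\le C(t-s)$. Summing over fine partitions of $[s,t]$ and using Fatou's lemma, we get $\E[\int_s^t|Z_r|^2dr|\Fc_s]\le C(t-s)$. Hence $Z$ is bounded, and so is $\1_{s<\tau}f(X_s,Y_s,Z_s)$. Recall also that $Z=0$ after $\tau$.

We shall follow $\bar u_i(\Xb_{t_i})$ up to the \emph{true} exit time. The recursion \eqref{back} breaks down whenever $\Xb$ leaves $\Oc$ too early. We show that each such visit costs $O(\sqrt h)$, and that their number is bounded in $L^2$. We start with a version of the usual stability estimate.

\begin{Lemma}\label{lem:stab}
Let $I\le n$ be a stopping time of $(\Fc_{t_i})$. Let $(y_i)$ and $(r_i)$ be adapted and square integrable, with $r_i\ge0$, and set $z_i:=h^{-1}\E_i[y_{i+1}\Delta W_i]\1_{i<I}$. Assume that
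\begin{equation}\label{defect}
|y_i-\E_iy_{i+1}|\le Lh(|y_i|+|z_i|)+r_i\quad\text{on }\{i<I\}.
\end{equation}
Then
\[
\max_{i\le n}\E|y_{i\wedge I}|^2+h\sum_{i<n}\E|z_i|^2\le C\,\E\Big[|y_I|^2+\Big(\sum_{i<I}r_i\Big)^2\Big].
\]
\end{Lemma}

\begin{proof}
Write $(y_i-\E_iy_{i+1})\1_{i<I}=q_i+r'_i$, with adapted terms such that $|q_i|\le Lh(|y_i|+|z_i|)\1_{i<I}$ and $|r_i'|\le r_i\1_{i<I}$. Put $a_i:=\sum_{j<i}r_j'$ and $\tilde y_i:=y_{i\wedge I}+a_i$. Then $\tilde y_i-q_i=\E_i\tilde y_{i+1}$. By Bessel's inequality, $h|z_i|^2\le\E_i|\tilde y_{i+1}|^2-|\E_i\tilde y_{i+1}|^2$. Hence
\[
|\tilde y_i|^2+h|z_i|^2\le\E_i|\tilde y_{i+1}|^2+2|\tilde y_i||q_i|
\le\E_i|\tilde y_{i+1}|^2+Ch|\tilde y_i|^2+h|a_i|^2+\tfrac h2|z_i|^2 .
\]
We take expectations and apply the discrete Gronwall lemma.
\end{proof}

\begin{Lemma}\label{lem:ubar}
For all $i$ and all $x,x'\in\R^d$,
\begin{align}
|\bar u_i(x)-g(t_i,x)|&\le C(\psi(x)^++\sqrt h),\label{barrier}\\
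|\bar u_i(x)-\bar u_i(x')|&\le C(|x-x'|+\sqrt h),\qquad|\bar z_i(x)|\le C.\label{lip}
\end{align}
\end{Lemma}

\begin{proof}
1. The function $w_i:=\bar u_i-g(t_i,\cdot)$ vanishes outside $\Oc$, and $w_n=0$. By \A{HB}, uniformly in $x$,
\[
\E[g(t_{i+1},\xi_i(x))]-g(t_i,x)=O(h),\qquad\E[g(t_{i+1},\xi_i(x))\Delta W_i]=O(h).
\]
Linearizing $f$ in \eqref{back}, we find measurable functions $\alpha_i$ and $\chi_i$, bounded by $L$, such that
\[
(1-h\alpha_i(x))\,w_i(x)=\E\big[w_{i+1}(\xi_i(x))\,(1+\chi_i(x)\cdot\Delta W_i)\big]+O(h),\qquad x\in\Oc .
\]
We use the inequality $|1+v|\le e^v+v^2$. It first gives $\sup|w_i|\le(1+Ch)\sup|w_{i+1}|+Ch$, so that the $w_i$ are uniformly bounded. It then gives
\[
|w_i(x)|\le(1+Ch)\,\E\Big[|w_{i+1}(\xi_i(x))|\,e^{\chi_i(x)\cdot\Delta W_i-h|\chi_i(x)|^2/2}\Big]+Ch,\qquad x\in\Oc .
\]
Start $X$ and $\Xb$ from $x\in\Oc$ at time $t_i$. Let $\Q$ be the Girsanov measure under which $W$ has drift $(\chi_j\1_\Oc)(\Xb_{t_j})$ on $(t_j,t_{j+1}]$. Iterating the last inequality up to $\bar\tau$ gives $|w_i(x)|\le C\,\E^\Q[\bar\tau-t_i]$. By Lemma \ref{lem:hit} and Remark \ref{rem:drift}, $\E^\Q[\tau-t_i]\le C\psi(x)$ and $\E^\Q|\tau-\bar\tau|\le C\sqrt h$. This proves \eqref{barrier}.

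2. Let $\Xb$ and $\Xb'$ start from $x$ and $x'$ at time $t_i$. By \A{HL}, $\E\max_j|\Xb_{t_j}-\Xb'_{t_j}|^2\le C|x-x'|^2$. Let $I$ be the first index at which one of them is outside $\Oc$, or $n$ if there is none. Put $y_j:=\bar u_j(\Xb_{t_j})-\bar u_j(\Xb'_{t_j})$. Then \eqref{defect} holds with $r_j=Lh|\Xb_{t_j}-\Xb'_{t_j}|$, and $|y_I|\le C(|\Xb_{t_I}-\Xb'_{t_I}|+\sqrt h)$ by \eqref{barrier}. Lemma \ref{lem:stab}, applied from the index $i$, gives the first bound in \eqref{lip}. The second follows from
\[
\bar z_i(x)=h^{-1}\E[(\bar u_{i+1}(\xi_i(x))-\bar u_{i+1}(x))\Delta W_i].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bsde}]
1. Let $J:=\#\{i:t_i<\tau,\ \Xb_{t_i}\notin\Oc\}$ and $e^*:=\sup_{t\le T}|X_t-\Xb_t|$. On $\{e^*\le k\sqrt h\}$ we have $J\le J(h,k,0)$. By Lemmas \ref{lem:gronwall} and \ref{lem:occ},
\[
\E[J^2]\le\E[J(h,1,0)^2]+\sum_{k\in\Kc}\E[J(h,2k,0)^4]^{1/2}\,\P[e^*>k\sqrt h]^{1/2}\le C .
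\]

2. Let $t_I:=\up\tau$, so that $\{i<I\}=\{t_i<\tau\}$, and let $y_i:=\bar u_i(\Xb_{t_i})-Y_{t_i}$. As the driver is bounded along the solution, \eqref{bsde} gives $h^{-1}\E_i[Y_{t_{i+1}}\Delta W_i]=Z_i^\pi+O(\sqrt h)$. In the notation of Lemma \ref{lem:stab}, we thus have $z_i=\bar z_i(\Xb_{t_i})-Z^\pi_i+O(\sqrt h)$ on $\{i<I\}$. If $\Xb_{t_i}\in\Oc$, then
\[
y_i-\E_iy_{i+1}=\E_i\int_{t_i}^{t_{i+1}}\big[f(\cdot,\bar u_i,\bar z_i)(\Xb_{t_i})-\1_{s<\tau}f(X_s,Y_s,Z_s)\big]ds,
\]
and both terms in the bracket are bounded. If $\Xb_{t_i}\notin\Oc$, then $\psi(\Xb_{t_{i+1}})^+\le|\Xb_{t_{i+1}}-\Xb_{t_i}|$, and \eqref{barrier} gives $|y_i-\E_iy_{i+1}|\le C\sqrt h$. Therefore \eqref{defect} holds with
\[
r_i:=C\,\E_i\int_{t_i}^{t_{i+1}}H_s\,ds+C\sqrt h\,\1_{\Xb_{t_i}\notin\Oc},
\]
where, for $s\in[t_i,t_{i+1})$,
\[
H_s:=\sqrt h+|X_s-\Xb_{t_i}|+|Y_s-Y_{t_i}|+|Z_s-Z_i^\pi|+\1_{s\ge\tau}.
\]
By \eqref{zreg}, Step 1 and the Cauchy--Schwarz inequality,
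\[
\E\Big[\Big(\sum_{i<I}r_i\Big)^2\Big]\le C\,\E\int_0^{t_I}H_s^2ds+Ch\,\E[J^2]\le Ch .
\]
Either $I=n$ or $\psi(X_\tau)=0$. In both cases $|y_I|\le C(\sqrt h+|\Xb_{t_I}-X_\tau|)$, by \eqref{barrier}, so that $\E|y_I|^2\le Ch$. Lemma \ref{lem:stab} now yields
\begin{equation}\label{before}
\max_i\E\big[\1_{t_i<\tau}|\bar u_i(\Xb_{t_i})-Y_{t_i}|^2\big]+h\sum_{i<n}\E\big[\1_{t_i<\tau}|\bar z_i(\Xb_{t_i})-Z_i^\pi|^2\big]\le Ch .
\end{equation}

3. The estimate \eqref{before} covers the indices with $t_i<\tau\wedge\vartheta$. For $t_i\ge\tau\wedge\vartheta$, we claim that
\[
|Y_{t_i}-g(\tau,X_\tau)|+|\hat Y_i-g(\tau,X_\tau)|\le C\big(\sqrt h+e^*+\Lc(\vartheta)^{1/2}\big).
\]
Indeed, the oscillation of $X$ between $\tau$ and $\vartheta$ is at most $2\Lc(\vartheta)^{1/2}$. The first term is then controlled by \eqref{ureg}. For the second, we use the Lipschitz continuity of $g$ if $t_i\ge\vartheta$. If $\tau\le t_i<\vartheta$, we use in addition \eqref{barrier} and $\psi(X_\tau)=0$.

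Next, $\hat Z_i$ and $Z_i^\pi$ are bounded, and both vanish for $t_i\ge\tau\vee\vartheta$. Hence
\[
h\sum_i\1_{t_i\ge\tau\wedge\vartheta}|\hat Z_i-Z_i^\pi|^2\le C(h+|\tau-\vartheta|).
\]
We conclude with \eqref{zreg} and the bound $\E\sup_{t\in[t_i,t_{i+1}]}|Y_t-Y_{t_i}|^2\le Ch$.
\end{proof}

\section{Lower bounds for adaptive methods: Proof of Theorem \ref{thm:low}}\label{sec:low}

We work with \eqref{example} and fix a method. Whatever the method does, a Gaussian part of $X^{(2)}_1$ remains unknown to it. This part translates the whole path after time $1$, and thereby changes the exit time.

Let $\zeta(t):=(\cos W^{(1)}_t,\sin W^{(1)}_t)$ be the first row of $R(W_t^{(1)})$. For a partition $\Pi$ of $[0,1]$, let $\Sigma(\Pi)\le1$ be the distance in $L^2([0,1];\R^2)$ from $\zeta$ to the functions which are constant on the intervals of $\Pi$.

\begin{Lemma}\label{lem:var}
There is an a.s.\ positive random variable $\kappa$, depending only on $(W^{(1)}_t)_{t\le1}$, such that $\Sigma(\Pi)\ge\kappa/\sqrt{j+1}$ for all $j$ and all partitions $\Pi$ with at most $j$ interior points.
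\end{Lemma}

\begin{proof}
Divide $[0,1]$ into $M$ equal cells. The variables $M^2\min_{a\in\R^2}\int_{\rm cell}|\zeta-a|^2dt$ are i.i.d., by rotation invariance. By scaling, they converge in law, as $M\to\infty$, to $\min_{a\in\R}\int_0^1|W^{(1)}_t-a|^2dt>0$. So there is $c>0$ such that, for large $M$, each of them exceeds $c$ with probability at least $7/8$. By Hoeffding's inequality and the Borel--Cantelli lemma, at least $3M/4$ of them exceed $c$, for all $M$ beyond an a.s.\ finite integer $M_0\ge1$.

Take $M=4M_0(j+1)$. The partition cuts at most $j\le M/4$ cells. Hence $\Sigma(\Pi)^2\ge(M/2)\,cM^{-2}=c/(8M_0(j+1))$.
\end{proof}

Let $V:=(W^{(2)},W^{(3)})$. Let $\Hc$ be generated by the seed, $W^{(1)}$, $(V_t)_{t\ge1}$ and the observations of the method. Both $\nu$ and the output are $\Hc$-measurable. Let $\Pi$ be the partition of $[0,1]$ formed by the evaluation times, and put $\Sigma:=\Sigma(\Pi)$. Then $\Sigma\ge\kappa/\sqrt{\nu+1}$.

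\begin{Lemma}\label{lem:hidden}
We have $X=X^\circ+\gamma v$, where $\gamma$ is a standard Gaussian variable independent of $(\Hc,X^\circ)$, and $v$ is an $\Hc$-measurable continuous path such that
\[
v^{(1)}=0,\qquad|v_t|\le1\ \text{ for all }t,\qquad v_t^{(2)}=\Sigma\ \text{ for }t\ge1 .
\]
\end{Lemma}

\begin{proof}
Condition on the seed, on $W^{(1)}$ and on $(V_t-V_1)_{t\ge1}$. This determines the increments of $X$ after time $1$. On $[0,1]$, $V$ is still a Brownian motion and $U:=(X^{(2)},X^{(3)})=\int R(W^{(1)})dV$ is a Wiener integral, so that $(V,U)$ is a continuous Gaussian process.

Now reveal $V_1$, and then the observations in the order in which they are made. Each evaluation time, and the decision to stop, is determined by what has already been revealed. By induction on the number of observations, the conditional law given $\Hc$ is the Gaussian law that one obtains for a partition fixed in advance. Under this law, the covariance of $\int\alpha\cdot dV$ and $\int\alpha'\cdot dV$ is $\langle\alpha^\perp,\alpha'\rangle_{L^2}$, where $\perp$ denotes the projection orthogonal to the step functions of $\Pi$.

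In particular, $X^{(2)}_1$ has conditional variance $\Sigma^2$. Set $\gamma:=(X_1^{(2)}-\E[X_1^{(2)}|\Hc])/\Sigma$ and $\varphi:=\zeta^\perp/\Sigma$. The conditional covariance of $X_t$ and $\gamma$ is
\[
v_t:=\Big(0,\int_0^{t\wedge1}R(W_s^{(1)})\varphi(s)\,ds\Big).
\]
Hence $X^\circ:=X-\gamma v$ and $\gamma$ are independent given $\Hc$. The properties of $v$ follow from $\|\varphi\|_{L^2}=1$ and $\langle\zeta,\varphi\rangle_{L^2}=\Sigma$.
\end{proof}

We next describe the effect of a shift along $v$. Let $\theta$ be the hitting time of $-2$ by $X^{(2)}$, and let $\Gamma\in\Fc_\theta$ be the event
\[
\{1<\theta\le2\}\cap\{X^{(2)}\ge-1\text{ on }[0,1]\}\cap\{|X^{(1)}|\vee X^{(2)}\vee|X^{(3)}|\le1\text{ on }[0,\theta]\}\cap\{\kappa\ge\kappa_0\}.
\]
As $X$ is a Brownian motion, we can fix $\kappa_0\in(0,1)$ such that $\P[\Gamma]>0$. The process $B:=X_{\theta+\cdot}-X_\theta$ is a Brownian motion independent of $\Gamma$. For $r>0$, let $S(r)$ be its exit time from $(-\frac12,\frac12)\times(-r,3)\times(-\frac12,\frac12)$. It is non-decreasing in $r$, and
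\begin{equation}\label{surv}
\P[S(r)>t]\ge c\,r/\sqrt t\qquad\text{for }r^2\le t\le1 .
\end{equation}
Indeed, $B^{(2)}$ reaches $\sqrt t$ before $-r$ with probability at least $r/(2\sqrt t)$. It then stays in $(0,2\sqrt t)$ for a time $t$ with a fixed probability. Independently, the other two coordinates stay in $(-\frac12,\frac12)$ up to time $1$ with a fixed probability.

For a random variable $\delta$, let $\tau^\delta$ be the exit time of $X+\delta v$ from $\Oc$, truncated at $T=3$. On $\Gamma\cap\{0<\delta\le\frac12\}$ we have $\tau=\theta$, and by Lemma \ref{lem:hidden} the shifted path stays in $\Oc$ on $[0,\theta+S(\delta\Sigma))$. Therefore
\begin{equation}\label{shift}
S(\delta\Sigma)\wedge1\le\tau^\delta-\tau\le|\tau-\hat\tau|+|\tau^\delta-\hat\tau|\qquad\text{on }\Gamma\cap\{0<\delta\le\tfrac12\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:low}]
1. \emph{The case $\E[\nu]\le N$.} Take $\delta:=1/(2+|\gamma|)$ and $r:=\delta\Sigma$. The map $y\mapsto y+1/(2+|y|)$ has slope at least $3/4$, and it increases $y^2/2$ by at most $9/8$. So the law of $\gamma+\delta$ has a density at most $\frac43e^{9/8}<5$ with respect to that of $\gamma$. Conditioning on $(\Hc,X^\circ)$, we get $\E|\tau^\delta-\hat\tau|\le5\,\E|\tau-\hat\tau|$. Since $\gamma$ is independent of $\nu$, we also have
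\[
\E[\1_\Gamma r^{-2}]\le\kappa_0^{-2}\,\E[(2+|\gamma|)^2]\,\E[\nu+1]\le C_1N .
\]
Let $\lambda\in(0,1)$. By \eqref{shift},
\begin{equation}\label{oracle}
6\,\E|\tau-\hat\tau|+C_1\lambda^2N\ge\E\Big[\1_\Gamma\Big(S(r)\wedge1+\frac{\lambda^2}{r^2}\Big)\Big]
\ge\P[\Gamma]\;\E\Big[\inf_{a>0}\Big(S(a)\wedge1+\frac{\lambda^2}{a^2}\Big)\Big].
\end{equation}
The right-hand side does not depend on the method. For $t\in(\lambda,1)$, the infimum is at least $t$ on $\{S(\lambda/\sqrt t)>t\}$: use the first term if $a\ge\lambda/\sqrt t$ and the second otherwise. By \eqref{surv}, this event has probability at least $c\lambda/t$. Integrating in $t$, we obtain
\[
6\,\E|\tau-\hat\tau|\ge c_1\lambda\log(1/\lambda)-C_1\lambda^2N .
\]
The first bound follows by taking $\lambda=c_2N^{-1}\log N$ with $c_2$ small.

2. \emph{The case $\nu\le N$.} Put $r_N:=\kappa_0/(2\sqrt{N+1})$ and $\delta:=\1_{\kappa\ge\kappa_0}\,r_N/\Sigma$. Now $\delta$ is $\Hc$-measurable and $\delta\le\frac12$. The event $\Gamma\cap\{S(r_N)>1\}$ is of the form $\{X\in F\}$ for a set of paths $F$. By \eqref{surv}, it has probability at least $c\,r_N$.

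If $X+\delta v\in F$, then $\kappa\ge\kappa_0$, because $v^{(1)}=0$. In that case $\min_{[1,2]}X^{(2)}+r_N\in(-2-r_N,-2]$. This has probability at most $r_N$, since $X^{(2)}_1$ is standard Gaussian and independent of the later increments. The Gaussian shift formula thus gives
\[
\E\big[e^{\delta\gamma-\delta^2/2}\1_{X\in F}\big]=\P[X+\delta v\in F]\le r_N .
\]
By Markov's inequality, $\P[X\in F,\ \delta\gamma\le C_2]\ge c\,r_N/2$ for a large enough constant $C_2$. On this event, \eqref{shift} gives $1\le|\tau-\hat\tau|+|\tau^\delta-\hat\tau|$. Finally, by the shift formula again,
\[
\E\big[|\tau^\delta-\hat\tau|\1_{\delta\gamma\le C_2}\big]\le e^{C_2+1/8}\,\E\big[e^{-\delta\gamma-\delta^2/2}|\tau^\delta-\hat\tau|\big]=e^{C_2+1/8}\,\E|\tau-\hat\tau| .
\]
This proves the second bound.

3. \emph{The BSDE.} Here $Y_t=W^{(1)}_{t\wedge\tau}$ and $Z_t=(\1_{t\le\tau},0,0)$. Given $\hat Z$, let $\hat\tau$ be the Lebesgue measure of $\{t\le T:\hat Z^{(1)}_t>\frac12\}$. It uses the same observations as $\hat Z$, and $|\tau-\hat\tau|\le4\int_0^T|Z_t-\hat Z_t|^2dt$. Steps 1 and 2 therefore apply.
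\end{proof}

\section{Commutative noise: Proof of Theorem \ref{thm:com}}\label{sec:com}

For the upper bound, we rescale time so that $T=1$, and take for $n$ a large power of $2$. It is enough to obtain a mean loss $Cn^{-2}$ with $\E[\nu]\le Cn$.

Here $X^\eps$ denotes the continuous-time Milstein scheme with step $\eps$. It satisfies $\E\sup_{t\le1}|X_t-X^\eps_t|^p\le C_p\eps^p$ for all $p\ge1$, see \cite{KN}. By commutativity, $X^\eps_t$ is an explicit function of $W_t$ and of the values of $W$ on $\eps\N\cap[0,t]$. We keep the definitions \eqref{passage}, so that $X^\eps$ is monitored on the finer grid $\eps^2\N$. We run the test \eqref{test} with
\[
\eps_\ell:=2^{-\ell}/n,\qquad s_\ell:=2^\ell/n^2 .
\]

\noindent\textbf{Step 1. Error and number of levels.} The bounds $\P[D_k>s]\le Ck\eps/\sqrt s$ and $\P[A_k^c]\le C_pk^{-p}$ are unchanged. By H\"older's inequality, Lemma \ref{lem:joint} holds with $(\eps/\sqrt s)^{5/6}$ in place of $\eps/\sqrt s$. The proof of Proposition \ref{prop:level} then gives
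\[
\P[\Delta^\eps_k>s]\le Ck\,(\eps/\sqrt s)^{5/6},\qquad
\E[\Lc(\tau^\eps(0))\1_{K=k,\,G\le s}]\le C_pk^{-p}\,s\,(\eps/\sqrt s)^{5/6}.
\]
Since $(\eps_\ell/\sqrt{s_\ell})^{5/6}=2^{-5\ell/4}$, the proof of Theorem \ref{thm:exit} yields
\begin{equation}\label{mil}
\P[\text{\eqref{test} fails at level }\ell]\le C\,2^{-5\ell/4},\qquad
\E[\Lc(\hat\tau_n)]\le C\sum_{\ell\ge0}s_\ell\,2^{-5\ell/4}\le Cn^{-2}.
\end{equation}

\noindent\textbf{Step 2. Cost of one level.} Fix $\eps=\eps_\ell$. We need $\tau^\eps(a)$ for $O(\log n)$ values of $a$, all with $|a|\le n^{-1/2}$. We find each of them by a separate bisection, without evaluating the whole fine grid.

Put $\lambda:=\eps^{-1/8}$ and start from all the intervals of the grid $\eps\N$. For $\eta=\eps,\eps/2,\dots,2\eps^2$, discard a remaining interval $(t,t+\eta]$ in either of two cases: if $\psi(X^\eps_t)>a+3\lambda\sqrt\eta$, or if $\psi(X^\eps)\le a$ at a point of $[0,t]$ already visited in this search. Bisect the other intervals. At the end, return the first visited point at which $\psi(X^\eps)\le a$, or $1$ if there is none.

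For every $p$, outside an event of probability $C_p\eps^p$, we have $\sup_t|X_t-X_t^\eps|\le\lambda\eps$, and $|X_t-X_s|\le\lambda\sqrt\eta$ whenever $|t-s|\le\eta$, for all dyadic $\eta\in[\eps^2,\eps]$. We work on the event where these bounds hold. There, $\psi(X^\eps)$ varies by at most $3\lambda\sqrt\eta$ on intervals of length $\eta$.

Let $\tau_\eta$ be the first point of $\eta\N\cap[0,1]$ at which $\psi(X^\eps)\le a$, if there is one. No interval of length greater than $\eta$ which contains $\tau_\eta$ is discarded. So $\tau_\eta$ has been visited when the intervals reach the length $\eta$. For $\eta=\eps^2$, this shows that the search returns $\tau^\eps(a)$.

It also shows that an interval $(t,t+\eta]$ which is bisected begins before $\tau_\eta$. With $a':=a-2\lambda\sqrt\eta$, this forces $t<\tau(a')$ and $\rho_t\le a'+6\lambda\sqrt\eta$. Hence at most $J(\eta,6\lambda,a')$ intervals of length $\eta$ are bisected. For large $n$ we have $|a'|\le r_0$. By Lemma \ref{lem:occ}, this number is then at most $\lambda^3$, outside an event of probability $C_p\eps^p$. All the searches of the level thus use $O(\lambda^3\log^2(1/\eps))$ additional evaluations, which is less than $1/\eps$ for large $n$.

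We stop the method and return $1$ if a level needs more than $1/\eps_\ell$ additional evaluations. Level $\ell$ then always costs at most $2/\eps_\ell$. It agrees with the level analysed in Step 1, except with probability $C_p\eps_\ell^p$. By \eqref{mil},
\[
\E[\nu]\le Cn+C\sum_{\ell\ge0}n2^\ell\big(2^{-5\ell/4}+\eps_\ell^2\big)\le Cn .
\]
The losses are bounded in $L^2$. By the Cauchy--Schwarz inequality with $p=4$, the exceptional events add at most $Cn^{-2}$ to the mean loss.

\medskip
\noindent\textbf{Step 3. Lower bound.} In the example \eqref{example}, replace the first equation by $dX^{(1)}=dt$, and take $\Oc=\R\times(-2,2)^2$. The noise is now commutative, and \A{HL} and \A{C} hold. Lemma \ref{lem:hidden}, \eqref{surv} and \eqref{shift} remain valid with $\zeta(t)=(\cos t,\sin t)$, once the conditions on the first coordinate and on $\kappa$ are dropped from $\Gamma$ and $S(r)$.

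An interval of length $l\le1$ contributes at least $cl^3$ to $\Sigma^2$, so $\Sigma\ge c/(\nu+1)$. With $r$ as in Step 1 of the proof of Theorem \ref{thm:low}, this gives $\E[1/r]\le CN$. As in \eqref{oracle}, for $\lambda\in(0,1)$,
\[
6\,\E|\tau-\hat\tau|+C\lambda^3N\ge\P[\Gamma]\;\E\Big[\inf_{a>0}\Big(S(a)\wedge1+\frac{\lambda^3}a\Big)\Big]\ge\P[\Gamma]\,\lambda^2\,\P[S(\lambda)>\lambda^2]\ge c\lambda^2 .
\]
Taking for $\lambda$ a small multiple of $1/N$ completes the proof.\qed

\end{document}
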